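# Optimal canonization of second-order finite automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Melo and de Oliveira Oliveira showed that a second-order finite automaton with $n$ states and width $w$ over an alphabet $\Sigma$ can be canonized in time $2^{n\cdot 2^{O(|\Sigma|w2^w)}}$. We replace the top exponent $O(|\Sigma|w2^w)$ by $(\sqrt{2/\pi}+o(1))\sqrt w\,2^w$, with only polynomial dependence on the alphabet. This exponent is optimal, including its constant, for every canonical form that is a deterministic automaton reading one symbol per layer. The improvement requires a new canonical form: the exponent for the original one is exactly $(1+o(1))w2^w$. We also answer both of their questions on canonizing relations, and prove that equivalence and inclusion are 2-EXPSPACE-complete.

## 1. Background and results

### Definitions

Write $[m]=\{0,\dots,m-1\}$. Logarithms are binary, and $\Sigma$ is a finite ordered alphabet. We use the model of [1].

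An *ordered decision diagram* (ODD) of width $w$ and length $k\ge1$ has state sets $Q_0,\dots,Q_k\subseteq[w]$, transitions in $Q_{i-1}\times\Sigma\times Q_i$, initial states $I\subseteq Q_0$ and final states $F\subseteq Q_k$. It is written as a word $D=B_1\cdots B_k$ of *layers*. Layer $B_i$ records $Q_{i-1}$, $Q_i$ and the transitions between them. The first and last layers are flagged as such, and record $I$ and $F$ respectively. The ODD accepts a language $L(D)\subseteq\Sigma^k$. The length $k$ is regarded as part of this language.

For ODDs, *deterministic* will mean deterministic and complete, with $Q_0=I$ a singleton. The ODD $C(D)$ is the minimal deterministic ODD for $L(D)$, with its states numbered lexicographically as recalled in Section 2.

A *second-order finite automaton* (SOFA) of width $w$ is an NFA $\mathcal F$ over layers that accepts only width-$w$ ODDs. Its *second language* is
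$$L_2(\mathcal F)=\{L(D):D\in L(\mathcal F)\}.$$
Its size $|\mathcal F|$ is the length of a list of its states and transitions, with layers written as Boolean arrays. We assume $|\mathcal F|\ge w+|\Sigma|$. DFAs may be partial.

A *complete invariant* on a class of ODDs is a length-preserving map $\kappa$ into words over some finite alphabet such that
$$\kappa(D)=\kappa(D')\iff L(D)=L(D').$$
A *transducer* for $\kappa$ is an NFA accepting exactly the pairs $(D,\kappa(D))$, read synchronously. The map $C$ is a complete invariant. So is every "canonizing relation" in the sense of [1, §7].

### Previous results

De Melo and de Oliveira Oliveira [1] constructed a transducer for $C$ with $2^{O(|\Sigma|w2^w)}$ states. Their main theorem computes a canonical SOFA $C_2(\mathcal F)$, the minimal DFA for $C(L(\mathcal F))$, in time
$$2^{\,n\cdot 2^{O(|\Sigma|w2^w)}},$$
where $n$ is the number of states of $\mathcal F$. For deterministic ODDs, $O(|\Sigma|w\log w)$ replaces $O(|\Sigma|w2^w)$ in both bounds. They deduced that inclusion of second languages is decidable, and asked:

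1. Is there a canonizing relation with $2^{f(|\Sigma|)2^{o(w)}}$ states?
2. For deterministic ODDs, is there one with $2^{o(f(|\Sigma|)w\log w)}$ states?

Kuske [2] rederived closure and decidability results through automatic structures and characterized the expressive power of SOFAs; see the account in [1, §7]. I know of no earlier improvement of the bounds above, and of no matching lower bounds.

### New results

**Theorem 1 (canonization).** There is a complete invariant $K$ such that $K(D)$ is a minimal deterministic ODD for $L(D)$, and the following holds. From an $n$-state SOFA $\mathcal F$ of width $w$, one can compute a deterministic SOFA $K_2(\mathcal F)$ of width $2^w$ such that:

1. $L(K_2(\mathcal F))=\{K(D):D\in L(\mathcal F)\}$;
2. $L_2(K_2(\mathcal F))=L_2(\mathcal F)$;
3. $K_2(\mathcal F')=K_2(\mathcal F)$ for every SOFA $\mathcal F'$ over $\Sigma$, of any width, with $L_2(\mathcal F')=L_2(\mathcal F)$.

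It has at most $2^{n\alpha(w)}$ states and is computed in time $2^{O(n\alpha(w))}|\mathcal F|^{O(1)}$, where $\alpha$ does not depend on $\Sigma$ and
$$\log\alpha(w)=\big(\sqrt{2/\pi}+o(1)\big)\sqrt w\,2^w .$$

Put $W=\binom{w}{\lfloor w/2\rfloor}$. We obtain matching bounds in three settings.

| Setting | Width-$w$ inputs | Upper bounds for | Lower bounds for | $N$ | $\log N!$ is asymptotic to |
|---|---|---|---|---|---|
| G | all ODDs | $K$ | every complete invariant | $W$ | $\sqrt{2/\pi}\,\sqrt w\,2^w$ |
| D | deterministic ODDs | $C$ | every complete invariant | $w-2$ | $w\log w$ |
| L | all ODDs | $C$ | $C$ | $2^w-2$ | $w2^w$ |

**Theorem 2 (matching bounds).** In each setting there is $\alpha=(N!)^{1+o(1)}$, depending only on $w$, such that the invariant $\kappa$ in the third column satisfies:

- **(a)** $\kappa$ has an unambiguous transducer with at most $\alpha$ states.
- **(b)** For every $n$-state SOFA $\mathcal F$ of the setting, the minimal DFA for $\kappa(L(\mathcal F))$ has at most $2^{n\alpha}$ states. It can be computed in time $2^{O(n\alpha)}|\mathcal F|^{O(1)}$.

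Conversely, let $|\Sigma|\ge2$, let $w$ be sufficiently large, and let $\kappa$ be as in the fourth column. Then:

- **(c)** Every transducer for $\kappa$ has at least $N!$ states.
- **(d)** For every $n\ge cw$, where $c$ is an absolute constant, there is a SOFA $\mathcal F$ of the setting with at most $n$ states such that every DFA for $\kappa(L(\mathcal F))$ has at least $2^{\,nN!/N^5}$ states.

Part (c) answers both questions of [1] negatively, already for a binary alphabet. Part (d) in setting G shows that Theorem 1 is optimal, even among invariants that are not regular or computable. In setting L, it shows that $C_2(\mathcal F)$ can be too large to write down within the time bound of Theorem 1.

Like $C$, the invariant $K$ may increase the width to $2^w$. Our lower bounds also cover canonizers required to keep width $w$, but for those we claim tightness only in setting D.

The last result is independent of the format of canonical forms.

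**Theorem 3.** Equivalence and inclusion of second languages are 2-EXPSPACE-complete. For SOFAs accepting only deterministic ODDs they are EXPSPACE-complete. Hardness holds for $|\Sigma|=2$.

By the space hierarchy theorem, no canonical form for SOFAs of any kind can therefore be computed in exponential space.

### Tools and credit

Apart from textbook facts, we use one result. Let $M(w)$ be the number of upward closed families of subsets of $[w]$. Kleitman and Markowsky [3] proved that
$$\log M(w)\le\big(1+O(\log w/w)\big)\,W. \tag{1}$$

Guessing locally checkable annotations of an ODD and then determinizing is the strategy of [1]. Pairing forward and backward subset constructions goes back to Kameda and Weiner [4]. Testing inequality with an antichain is the idea behind the Boolean rank computation in [5]. Closure under renamings is related to the possibility semantics of Barceló, Libkin and Reutter [6]. They use a similar fooling set of squares, and prove that their universality problem is EXPSPACE-complete.

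## 2. A new canonical numbering

For $L\subseteq\Sigma^k$, let
$$P_i=\{u^{-1}L:u\in\Sigma^i\},\qquad\text{where } u^{-1}L=\{v:uv\in L\}.$$
The minimal deterministic ODD for $L$ has state sets $P_i$ and transitions $X\xrightarrow{a}a^{-1}X$. Its final states are the nonempty members of $P_k$. To write it as a word of layers, we must choose *numberings*, that is, bijections $\nu_i:P_i\to[\,|P_i|\,]$.

The numbering $\nu_0$ is forced. Given $\nu_{i-1}$, associate two arrays with each numbering $\nu$ of $P_i$.

- Its *table* $\tau(\nu)$ lists the numbers $\nu(a^{-1}\nu_{i-1}^{-1}(j))$ in lexicographic order of $(j,a)$.
- Its *inclusion matrix* $\mu(\nu)$ has a 1 in position $(j,j')$ if $\nu^{-1}(j)\subseteq\nu^{-1}(j')$, and a 0 otherwise.

Every member of $P_i$ is the target of a transition, so $\tau(\nu)$ determines $\nu$. We compare arrays lexicographically.

**Rule C.** Choose $\nu_i$ to minimize $\tau$.

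**Rule K.** Among the numberings that minimize $\mu$, choose $\nu_i$ to minimize $\tau$.

Rule C numbers states in order of first appearance in the table. This is the normalization of [1], so for $L=L(D)$ it yields $C(D)$. We define $K(D)$ by Rule K. It accepts $L(D)$ and depends only on $L(D)$, not on $D$ or $w$. Hence $K$ is a complete invariant.

Call a numbering of a finite poset *standard* if it minimizes $\mu$. Any two standard numberings differ by an automorphism. The gain from Rule K comes from the next lemma.

**Lemma 4.** A poset $P$ that order-embeds in $(2^{[w]},\subseteq)$ has at most $M(w)^w$ automorphisms, and hence at most $M(w)^w$ standard numberings.

*Proof.* Assume $P\subseteq2^{[w]}$. An automorphism $g$ is determined by the $w$ families
$$U_p=\{S\in P:p\in g(S)\},\qquad p\in[w].$$
Each $U_p$ is upward closed in $P$, so it is the intersection of $P$ with an upward closed family in $2^{[w]}$. There are therefore at most $M(w)$ choices for each $U_p$. ∎

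## 3. Upper bounds

### Theorem 2(a), settings G and L

Let $Q\subseteq[w]$, and let $\mathcal R\neq\emptyset$ and $\mathcal T$ be families of subsets of $Q$. Define the *signature* of $S\subseteq Q$ by
$$\sigma(S)=\{T\in\mathcal T:S\cap T\ne\emptyset\}.$$
Let $P(\mathcal R,\mathcal T)=\{\sigma(S):S\in\mathcal R\}$, ordered by inclusion. Since $\sigma(S)=\bigcup_{p\in S}\sigma(\{p\})$, the map
$$Y\longmapsto\{p\in Q:\sigma(\{p\})\subseteq Y\}$$
is an order embedding of this poset in $2^{[w]}$.

A *configuration* is a tuple $(Q,\mathcal R,\mathcal T,\nu)$, where $\nu$ is a numbering of $P(\mathcal R,\mathcal T)$. In setting G we require $\nu$ to be standard. The states of the transducer are the configurations, an initial state *start*, and a final state *end*. By Lemma 4, their number is at most
$$\alpha_G=2+2^{w+2^{w+1}}M(w)^w,\qquad\text{respectively}\qquad \alpha_L=2+2^{w+2^{w+1}}(2^w)!.$$

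Stirling's formula gives $W\sim\sqrt{2/\pi}\,2^w/\sqrt w$ and $\log W!=wW-O(W\log w)$. By (1) and the trivial bound $M(w)\ge2^W$, we have $\log\alpha_G=wW+O(2^w)$. Thus both bounds are $(N!)^{1+o(1)}$.

**Transitions.** Let $B$ be a layer with state sets $Q,Q'$. Write $Sa$ for the set of $a$-successors of $S\subseteq Q$, and $aT$ for the set of $a$-predecessors of $T\subseteq Q'$. A step on input $B$ from $(Q,\mathcal R,\mathcal T,\nu)$ to $(Q',\mathcal R',\mathcal T',\nu')$ first requires
$$\mathcal R'=\{Sa:S\in\mathcal R,\ a\in\Sigma\},\qquad \mathcal T=\{aT:T\in\mathcal T',\ a\in\Sigma\}. \tag{2}$$
The set $Sa$ meets $T$ exactly when $S$ meets $aT$. Hence $(\sigma(S),a)\mapsto\sigma'(Sa)$ is a well-defined surjection
$$P(\mathcal R,\mathcal T)\times\Sigma\to P(\mathcal R',\mathcal T').$$
We further require that $\nu'$ is the numbering selected for this transition map, given $\nu$, by Rule K (setting G) or Rule C (setting L). The output is the resulting numbered layer, with the flags of $B$.

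If $B$ is flagged first, we also require $\mathcal R=\{I\}$. The transition then leaves *start* instead of the left configuration, and the output has initial state 0.

If $B$ is flagged last, we also require $\mathcal T'=\{F\}$. The transition then enters *end* instead of the right configuration, and the final states of the output are the numbers of the nonempty signatures.

**Correctness.** The flags and the sets $Q$ ensure that only ODDs are accepted as inputs. Fix an ODD $D$ of length $k$. Let $S_u$ be the set of states reached by the prefix $u$, and $T_v$ the set of states from which the suffix $v$ is accepted. By forward and backward induction, (2) and the boundary conditions have the unique solution
$$\mathcal R_i=\{S_u:u\in\Sigma^i\},\qquad \mathcal T_i=\{T_v:v\in\Sigma^{k-i}\}.$$

We have $uv\in L(D)$ exactly when $S_u$ meets $T_v$. So $\sigma(S_u)\mapsto u^{-1}L(D)$ is a poset isomorphism from $P(\mathcal R_i,\mathcal T_i)$ to $P_i$, and these isomorphisms respect transitions and final states. The numberings are then forced, from left to right, to be those of Section 2. Thus $D$ has exactly one accepting run, and its output is $K(D)$, respectively $C(D)$. ∎

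### Theorem 2(a), setting D

A configuration is now a pair $(Q,f)$, where $Q\subseteq[w]$ and $f$ maps a subset $R\subseteq Q$ onto some $[m]$. Each element of $[w]$ lies outside $Q$, lies in $Q\setminus R$, or has one of at most $w$ values. Including *start* and *end*, the number of states is at most
$$\alpha_D=2+(w+2)^w=(N!)^{1+o(1)}.$$

A step from $(Q,f)$ to $(Q',f')$ on a deterministic layer with state sets $Q,Q'$ requires the following.

- $R'=\{pa:p\in R,\ a\in\Sigma\}$.
- For $p,q\in R$, we have $f(p)=f(q)$ if and only if $f'(pa)=f'(qa)$ for all $a$.
- The output layer, whose transitions are the triples $(f(p),a,f'(pa))$, numbers its right states in order of first appearance.

At the first layer we require $R=I$. At the last layer we require that $f'(p)=f'(q)$ exactly when both or neither of $p,q$ are final; the output has final states $f'(R'\cap F)$. Flags, *start* and *end* are treated as before.

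Forward induction forces each $R$ to be the set of reachable states. Backward induction forces the fibres of $f$ to be the classes of reachable states that accept the same suffixes. The third condition then forces Rule C. These choices do satisfy all the conditions. So there is exactly one accepting run, with output $C(D)$. ∎

### Theorem 2(b) and Theorem 1

Take the product of $\mathcal F$ with the transducer and keep only the output labels. This gives an NFA for $\kappa(L(\mathcal F))$ with at most $n\alpha$ states.

Only input layers that occur in $\mathcal F$ are needed. An input layer and two configurations determine at most one output layer, so the NFA has at most $|\mathcal F|\alpha^2$ transitions. By trying all numberings, we can construct it in time
$$2^{O(w2^w)}|\mathcal F|^{O(1)}\ \ \text{(G and L)},\qquad 2^{O(w\log w)}|\mathcal F|^{O(1)}\ \ \text{(D)}. \tag{3}$$

Determinize over the labels that occur, minimize, and delete the dead state. For the empty language, keep one state and no transitions. Number the states in breadth-first order, using a fixed order on layers that does not depend on $w$.

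The result has at most $2^{n\alpha}$ states, and the total time is $2^{O(n\alpha)}|\mathcal F|^{O(1)}$. This proves Theorem 2(b).

In setting G, call the result $K_2(\mathcal F)$. Properties 1 and 2 of Theorem 1 hold by construction. The result depends only on the language $K(L(\mathcal F))$, which depends only on $L_2(\mathcal F)$. This gives property 3. ∎

To obtain a DFA that is complete over all deterministic layers of width $2^w$, as in [1], add a sink. This multiplies the running time by at most $2^{O(|\Sigma|w2^w)}$.

## 4. Encoding words up to renaming

From now on $|\Sigma|\ge2$. We write 0 for the least letter of $\Sigma$, and 1 stands for each of the other letters. Permutations of an alphabet $\Gamma$ act on words letter by letter.

**Lemma 5.** In settings G and D, for $w\ge3$, there are an alphabet $\Gamma$ of size $N$ and width-$w$ ODDs $D(x)$ of length $|x|$, for $x\in\Gamma^+$, such that:

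1. layer $i$ of $D(x)$ depends only on $x_i$ and on whether it is first or last;
2. $L(D(x))=L(D(y))$ if and only if $y=\pi x$ for some permutation $\pi$ of $\Gamma$.

In setting D these ODDs are deterministic.

*Proof.* An input $u\in\Sigma^{|x|}$ selects the subsequence of $x$ at the positions where $u_i=1$. Let $L_x$ consist of the inputs whose selected subsequence has no two adjacent equal letters.

Clearly $L_{\pi x}=L_x$. Conversely, the input selecting just $i<j$ belongs to $L_x$ exactly when $x_i\ne x_j$. So $L_x$ determines which positions carry equal letters, and hence determines $x$ up to a permutation. It remains to accept $L_x$ by an ODD with property 1. In both constructions, 0 acts as the identity.

*Setting D.* Use the states $\Gamma\cup\{\top,\bot\}$. In layer $i$, letter 1 sends $x_i$ and $\bot$ to $\bot$, and every other state to $x_i$. The first layer has only the left state $\top$. All states except $\bot$ are final.

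*Setting G.* Let $\Gamma$ consist of the $\lfloor w/2\rfloor$-element subsets of $[w]$. All state sets equal $[w]$, and $I=F=[w]$. In layer $i$, letter 1 has the transitions $p\to q$ with $p\notin x_i$ and $q\in x_i$.

On letter 1, the set $[w]$ moves to $x_i$. A set $S\in\Gamma$ moves to $x_i$ if $S\not\subseteq x_i$, that is, if $S\neq x_i$. Otherwise it moves to $\emptyset$. So the subset construction gives the preceding deterministic ODD, with $\top=[w]$ and $\bot=\emptyset$. ∎

By property 1, a $t$-state NFA for $Z\subseteq\Gamma^+$ gives a SOFA for $\{D(x):x\in Z\}$ with $t+2$ states. The two extra states handle the first and last layers.

For setting L we need a second encoding. Let $\Gamma$ consist of the nonempty proper subsets of $[w]$. For $x\in\Gamma^+$, define $E(x)$, of length $|x|+w$, as follows.

- All state sets equal $[w]$, $I=F=[w]$, and 0 always acts as the identity.
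- In layer $i\le|x|$, letter 1 has all transitions from $[w]$ to $x_i$.
- The last $w$ layers are *probes*, one for each $p\in[w]$. In probe $p$, letter 1 has only the transition $p\to p$.

Let $\lambda(u)$ list the distinct letters of $u$ by last occurrence, most recent first. Note that $\lambda(\pi u)=\pi\lambda(u)$.

**Lemma 6.** The language $L(E(x))$ determines $x$. Moreover, there are functions $U,V$ such that, for all $u\in\Gamma^+$, $v\in\Gamma^*$ and permutations $\pi$,
$$C(E(uv))=U(u)\,V(\lambda(u),v),\qquad |U(u)|=|u|,\qquad U(\pi u)=U(u).$$

*Proof.* The input with 1s just at position $i$ and at probe $p$ is accepted exactly when $p\in x_i$. This proves the first claim.

After $i\le|x|$ layers, the reachable subsets are $[w],x_1,\dots,x_i$. The probes distinguish distinct subsets, so these subsets are the states of the minimal ODD at that level.

By induction, Rule C lists $[w]$ first, followed by $\lambda(x_1\cdots x_i)$. Indeed, the successors of $[w]$ are $[w]$ and $x_i$, and the remaining subsets then appear in their previous order.

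Consequently, the first $|u|$ numbered layers depend only on which positions of $u$ carry equal letters. The later layers depend only on the numbered list of subsets after $u$, and on $v$. ∎

### Proof of Theorem 2(c)

Let $z$ list every letter of $\Gamma$ once.

In settings G and D, the $N!$ ODDs $D((\pi z)(\pi z))$ have the same language, and hence the same image $y$ under $\kappa$. Choose an accepting run of the transducer for each. Suppose that the runs for $\pi$ and $\rho$ are in the same state after $N$ layers. Splicing them gives
$$\kappa\big(D((\pi z)(\rho z))\big)=y.$$
By Lemma 5, $(\pi z)(\rho z)$ is a renaming of $zz$, so $\pi=\rho$.

In setting L, consider accepting runs on the inputs $E(\pi z)$. These inputs share their last $w$ layers. By Lemma 6, their outputs share their first $N$ layers. If the runs for $\pi$ and $\rho$ meet after $N$ layers, splicing gives an accepting run with input $E(\pi z)$ and output $C(E(\rho z))$. Lemma 6 then gives $\pi=\rho$.

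In each setting there are thus at least $N!$ states. ∎

## 5. Lower bounds for canonical automata

For an NFA $A$ over $\Gamma$, let $\operatorname{Sym}(A)$ be the closure of $L(A)$ under permutations of $\Gamma$. We use the following construction here and in Section 6.

Split $\Gamma$ into *control letters* $\Delta$ and *data letters* $X$. Let $h$ list $\Delta$. Given some complete DFAs, called *tests*, let $A$ read $h$, guess a test, and accept if the rest of the word fails that test. Call $z$ *valid* if $\pi z$ passes every test for every permutation $\pi$ of $X$. A permutation of $\Gamma$ that preserves $h$ fixes $\Delta$ pointwise. Therefore
$$hz\notin\operatorname{Sym}(A)\iff z\text{ is valid}. \tag{4}$$

One control letter is a separator $\diamond$. Fix distinct $a,b\in X$. The *order test* has $O(1)$ states. It checks that erasing all letters other than $a,b,\diamond$ leaves a word in
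$$(ab\diamond)^*\cup(ba\diamond)^*.$$
Suppose that $z$ consists of segments, each terminated by $\diamond$. Any two data letters can be renamed to $a,b$. So all renamings of $z$ pass the order test exactly when every segment contains each data letter once, in an order common to all segments.

The next lemma builds a binary counter whose bits are distributed among the renamings.

**Lemma 7.** There is a constant $c_1$ with the following property. Let $N=|\Gamma|$ be sufficiently large, let $n\ge c_1\log N$, and put $\Lambda=2^{nN!/N^5}$. There are a word $h$ of length 4 and an NFA $A$ with at most $n/2$ states such that $L(A)\subseteq h\Gamma^*$, the set $h\Gamma^*\setminus\operatorname{Sym}(A)$ is nonempty, and all words in this set have length at least $\Lambda^2$.

*Proof.* Take $\Delta=\{\mathtt0,\mathtt1,\#,\diamond\}$. Put $r=|X|=N-4$ and $\ell=\lceil\log r\rceil$. Give the data letters distinct $\ell$-bit codes, and write $\gamma_t(a)$ for bit $t$ of the code of $a$. Let $m\ge1$ be a parameter.

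The first test checks that $z$ is a sequence of *commands*, each in
$$\{\mathtt0,\mathtt1\}^m\ \#\ \big((X\{\mathtt0,\mathtt1\})^+\diamond\big)^\ell .$$
It has $O(m+\ell)$ states. The second test is the order test.

Suppose that all renamings of a nonempty word $z$ pass these two tests. Then all its segments list $X$ in one order $a_1,\dots,a_r$. The letters $\mathtt0,\mathtt1$ of each command form a string $\beta$ of length $m+\ell r$.

For $j\in[m]$ and a permutation $\pi$ of $X$, define the *address* of $(j,\pi)$ to be the concatenation
$$0^j10^{m-1-j}\ \prod_{t=1}^{\ell}\ \prod_{i=1}^{r}\gamma_t(\pi a_i).$$
These $H=m\cdot r!$ addresses are distinct.

For each $j\in[m]$ we add a test that stores one bit, initially 0. When run on $\pi z$, it compares the address of $(j,\pi)$ lexicographically with the string $\beta$ of each command, and acts as follows.

- If the address is smaller than $\beta$, the stored bit must be 1, or the test fails. The bit is then reset to 0.
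- If the address equals $\beta$, the bit is set to 1.
- If the address is larger, the bit is unchanged.

The test passes if it never fails and its bit ends at 1.

These $m$ tests can share one transition graph with $O(m\ell)$ states, differing only in their initial states. To see this, generate the address while reading the command. Its first $m$ bits come from a counter modulo $m$, initially $j$. At each of the first $m$ letters, the counter emits 1 if it is zero and 0 otherwise, and is then decremented. It is back at $j$ when $\#$ is read. Each later address bit is $\gamma_t$ of the data letter just read, where $t$ is the segment number within the command. Besides the counter and $t$, only a constant amount of information is stored. Behaviour on malformed words is irrelevant.

Thus $A$ has at most $c_0m\log N$ states, for an absolute constant $c_0$.

Now run all $H$ pairs $(j,\pi)$ together. Read their stored bits as a binary number, with smaller addresses less significant. Consider a command on which no test fails, and let $s$ be the number of addresses smaller than its string $\beta$. The command clears $s$ low bits that were all 1, which subtracts $2^s-1$. It adds at most $2^s$. So the number increases by at most one.

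A valid word takes this number from 0 to $2^H-1$, and therefore has at least $2^H-1$ commands. A valid word exists: fix an order of $X$, and repeatedly issue the command whose string is the address of the lowest zero bit. By (4), the set $h\Gamma^*\setminus\operatorname{Sym}(A)$ is nonempty and all its words have length at least $2^H$.

Finally, take $c_1=2c_0$ and $m=\lfloor n/(2c_0\log N)\rfloor$. Then $A$ has at most $n/2$ states, and for large $N$,
$$H\ge\frac{n\,N!}{4c_0N^4\log N}\ge\frac{2nN!}{N^5}.\qquad∎$$

### Proof of Theorem 2(d)

In every setting $\log N\le w$. So Lemma 7 applies when $n\ge cw$ and $c$ is large enough. Take $A$, $h$ and $\Lambda$ from that lemma.

**Settings G and D.** There are SOFAs $\mathcal F_1,\mathcal F_2$ with at most $n$ states that accept
$$\{D(x):x\in h\Gamma^*\}\qquad\text{and}\qquad\{D(x):x\in L(A)\}.$$
By Lemma 5, the symmetric difference of $\kappa(L(\mathcal F_1))$ and $\kappa(L(\mathcal F_2))$ is
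$$\{\kappa(D(x)):x\in h\Gamma^*\setminus\operatorname{Sym}(A)\}.$$
It is nonempty, and all its words have length at least $\Lambda^2$.

By Moore's bound, inequivalent DFAs with $d_1$ and $d_2$ states differ on a word of length at most $d_1+d_2$. Hence one of the two languages requires at least $\Lambda^2/2\ge\Lambda$ states.

**Setting L.** Let $\mathcal F$ accept $\{E(x):x\in L(A)\}$. It needs at most $n/2+w+1\le n$ states. Take a $d$-state DFA for $C(L(\mathcal F))$ and complete it with a sink. By Lemma 6, it accepts $C(E(x))$ exactly when $x\in L(A)$.

Let $x$ be a shortest word in $h\Gamma^*\setminus\operatorname{Sym}(A)$. For each prefix $u$ of length at least 4, record $\lambda(u)$ and the state reached on $U(u)$. There are fewer than $3N!$ lists of distinct letters, so there are at most $3N!(d+1)$ possible records.

Suppose that two such prefixes $u,u'$ with $|u|<|u'|$ have the same record, and write $x=u'v$. By Lemma 6, for every permutation $\pi$ the DFA gives the same answer on $C(E(\pi(uv)))$ and on $C(E(\pi(u'v)))$. Thus $uv\in h\Gamma^*\setminus\operatorname{Sym}(A)$, contradicting the choice of $x$.

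Hence $3N!(d+1)\ge\Lambda^2-3$. Since $\Lambda\ge2^{N!/N^5}$, this gives $d\ge\Lambda$ for large $N$. ∎

## 6. Proof of Theorem 3

**Membership.** We have $L_2(\mathcal F_1)\subseteq L_2(\mathcal F_2)$ exactly when $C(L(\mathcal F_1))\subseteq C(L(\mathcal F_2))$. By (3), NFAs for the latter languages can be built in doubly exponential time, or in exponential time for deterministic ODDs. Inclusion of NFAs is in PSPACE. This gives both upper bounds.

**Hardness.** Take a deterministic one-tape Turing machine, with its input built into its finite control. It starts at cell 0 of a blank tape, moves at every step, and stays within the first $2^{s_0}$ cells. For EXPSPACE, $s_0$ is polynomial in the input length. For 2-EXPSPACE, $\log s_0$ is polynomial.

Let $\Theta$ be its set of transitions. Put $\Delta=\Theta\cup\{\mathtt0,\mathtt1,\diamond\}$, adding a dummy letter if needed to make $|\Delta|$ even. Let $d$ be least with $2^d\ge|\Delta|+2s_0$, and put $\Gamma=\{0,1\}^d$. Identify $\Delta$ with the lexicographically first $|\Delta|$ words. The remaining set $X$ splits by last bit into sets $X_0,X_1$ of equal size $s\ge s_0$.

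We encode one step of the machine by a *record*
$$\theta\ \ e_1a_1a_1'\ \ e_2a_2a_2'\ \cdots\ e_sa_sa_s'\ \ \diamond .$$
Here $\theta\in\Theta$, and the letters $a_i,a_i'$ list $X$. The bits $e_i\in\{\mathtt0,\mathtt1\}$ give the head position before the step, least significant first. Build $A$ as in Section 5 from four tests.

1. The word lies in $\big(\Theta(\{\mathtt0,\mathtt1\}XX)^+\diamond\big)^+$. The control states of its transitions form a path from the initial state to an accepting state. All bits of the first record are zero.
2. The order test, with its fixed letters $a,b$.
3. Between any two consecutive records, the bit in the triple containing $a$ changes exactly when all preceding bits of the earlier record are 1 (if that record moves right) or are 0 (if it moves left).
4. Call a record *visible* if $a_i\in X_{e_i}$ for every $i$. The first visible record, if there is one, reads a blank. Each later visible record reads the symbol written by the preceding visible record.

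Each test has polynomially many states, since none has to count up to $s$.

Consider what the tests say when applied to all renamings of a word. Tests 1 and 2 force all records to list $X$ in one order. Test 3 then checks every bit of each update of the head position modulo $2^s$.

Under a renaming $\pi$, the visible records are those at one tape position: the position whose $i$th bit is the last bit of $\pi a_i$. Every position arises for some $\pi$, because $|X_0|=|X_1|=s$. So test 4 checks the contents of every cell.

The valid words are therefore exactly the encodings of an accepting computation that use one order of $X$ throughout. By (4),
$$\text{the machine accepts}\iff h\Gamma^*\not\subseteq\operatorname{Sym}(A). \tag{5}$$

*Deterministic ODDs.* When $s_0$ is polynomial, so is $|\Gamma|$. Apply the deterministic encoding of Lemma 5 to $h\Gamma^*$ and to $L(A)$. This gives SOFAs $\mathcal F_1,\mathcal F_2$ in polynomial time, with $L_2(\mathcal F_2)\subseteq L_2(\mathcal F_1)$. By (5), the reverse inclusion, and hence equality, holds exactly when the machine does not accept. Deterministic space classes are closed under complement, so both problems are EXPSPACE-hard.

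*General ODDs.* Now only $d$ is polynomial, so we encode letters bit by bit. For $x\in\Gamma^k$, split an input of length $dk$ into $k$ blocks of length $d$. A block is *selected* if it begins with 1. Let $L'_x$ consist of the inputs that select some two blocks $i<j$ with $x_i\ne x_j$. As in Lemma 5, $L'_x=L'_y$ exactly when $y$ is a renaming of $x$.

An ODD of width $4d+4$ accepts $L'_x$. It remembers whether the current block is selected, together with one of the modes *wait*, *done*, or $(t,e)\in[d]\times\{0,1\}$. It starts in *wait*, accepts in *done*, and may always keep its mode. At position $t$ of a selected block $i$, let $e$ be bit $t$ of $x_i$. The ODD may then move from *wait* to $(t,e)$, or from $(t,1-e)$ to *done*. Apart from the first and last flags, each layer depends only on $t$ and $e$.

The tests distinguish only the individual letters of $\Delta\cup\{a,b\}$ and the two classes $X_0\setminus\{a,b\}$ and $X_1\setminus\{a,b\}$. Each of these sets of $d$-bit words has a layered automaton that can be built in polynomial time. Substitute these automata for the corresponding transitions of $A$. Then replace each transition reading bit $e$ at position $t$ by the layer for $(t,e)$, adding two states for the flags. Do the same for $h\Gamma^*$.

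This yields, in polynomial time, SOFAs with second languages
$$\{L'_x:x\in h\Gamma^*\}\qquad\text{and}\qquad\{L'_x:x\in L(A)\}.$$
The second is contained in the first. By (5), they are equal exactly when the machine does not accept. Hence equivalence and inclusion are 2-EXPSPACE-hard. ∎
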